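\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Deck Groups and Rips Complexes of Finite Subsets of Three-Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every finitely presented group is the fundamental group of the
Rips complex of a finite subset of $\mathbb{R}^{3}$, and that the subset may
be chosen so that the shadow of the complex is simply connected. This settles
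negatively the remaining, three-dimensional case of a question of Chambers,
de Silva, Erickson and Ghrist. The dimension is best possible; such a
realization of all groups was previously known in $\mathbb{R}^{4}$. The group
can be computed by means of the discrete covers of Berestovskii and Plaut. The
same sets realize every finite connected two-dimensional complex up to
homotopy.
\end{abstract}

\section{Introduction}

In this paper we determine which groups can be seen, at a fixed scale, in a
finite subset of Euclidean $3$-space. All finitely presented groups occur
(Proposition \ref{group}), and so do the homotopy types of all finite
connected $2$-complexes (Proposition \ref{type}). Among these are the
projective plane and many other spaces that are not homotopy equivalent to any
polyhedron in $\mathbb{R}^{3}$.

We take the scale to be $1$ and call two points of a metric space $X$
\textit{close} if their distance is at most $1$. A \textit{clique} is a
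nonempty finite set of pairwise close points. The \textit{Rips complex} $R(X)$
is the simplicial complex whose simplices are the cliques. When
$X\subset\mathbb{R}^{n}$, the inclusion of the vertices extends linearly to a
map
\begin{equation*}
\rho:R(X)\rightarrow S(X)
\end{equation*}
onto the union $S(X)$ of the convex hulls of the cliques, which is called the
\textit{shadow}. The Rips complex is determined by knowing only which pairs
are close, and for this reason it is widely used in the study of point clouds
and sensor networks. One would like to know whether the loops that it finds
correspond to holes in $\mathbb{R}^{n}$.

For finite subsets of the plane, Chambers, de Silva, Erickson and Ghrist
(\cite{CSEG}) proved that $\rho$ induces an isomorphism of fundamental groups,
so that $\pi_{1}(R(X))$ is free. They showed that $\rho$ need not do so when
$n\geq4$, and left open the case $n=3$. Adamaszek, Frick and Vakili
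(\cite{AFV}) supplied half of a positive answer: for $n=3$ the map $\rho$ is
surjective on fundamental groups. They also proved that every finite
polyhedron in $\mathbb{R}^{n}$ has the homotopy type of the Rips complex of a
finite subset of $\mathbb{R}^{n}$, and deduced that all finitely presented
groups occur when $n=4$. As far as we know, injectivity for $n=3$ has remained
open. It would be a strong restriction, because the fundamental group of a
compact polyhedron in $\mathbb{R}^{3}$ is a $3$-manifold group and has no
torsion (\cite{Pa}).

Injectivity fails already for a set of six points (Example \ref{six}). The
next theorem shows that nothing of it can be saved. It is obtained by putting
together Propositions \ref{group}, \ref{type}, \ref{shadow} and \ref{stable}.

\begin{theorem}
\label{main}(Realization) For every finite connected CW complex $K$ of
dimension at most $2$ there is a finite set $X\subset\mathbb{R}^{3}$ with the
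following properties.

\begin{enumerate}
\item $R(X)$ is homotopy equivalent to $K$.

\item $S(X)$ is simply connected.

\item The complex $R(X)$ does not change if each point of $X$ is moved by at
most $10^{-4}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{allgroups}A group is the fundamental group of the Rips complex of a
finite subset of $\mathbb{R}^{3}$ if and only if it is finitely presented.
\end{corollary}

By the planar theorem of \cite{CSEG}, the dimension cannot be lowered. The
corollary should be distinguished from the results of \cite{CSEG} on planar
\textquotedblleft quasi-Rips\textquotedblright\ complexes, where complicated
groups are obtained by choosing freely which edges of intermediate length to
include. In the present paper every edge is dictated by the Euclidean
distance.

One way to compute the group uses the covering theory of uniform spaces due to
Berestovskii and Plaut (\cite{BP}). In place of paths they use finite chains
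with small steps. For each scale this gives a cover of the space itself,
together with a \textit{deck group}, even when the space is totally
disconnected. They go on to take an inverse limit over all scales, whereas we
stay at one scale, where the deck group is $\pi_{1}(R(X))$. The feature that
we exploit is that such a cover has to be consistent only on triples of
pairwise close points. It need not extend over the convex hulls of cliques,
and so it can distinguish two sheets that pass through each other in space.

Here is an outline of the construction. Two horizontal plates, each a piece of
a square lattice, are placed at distance slightly greater than $1$. The upper
plate has a hole for each generator of the desired group, and the lower plate
has no holes. Between them runs a connected system of wires that spells out
the relators. Every point of a wire is close to both plates, so the lower
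plate serves to contract each relator. The wires have to cross, and two wires
that touched at a crossing would produce an unwanted relation. There is just
enough room to lift one wire and depress the other so that they are not close
to one another, while each remains close to both plates. Everything rests on
the inequality
\begin{equation}
\frac{1}{2}+\frac{\sqrt{2}}{4}<\frac{\sqrt{3}}{2}\text{,}  \label{room}
\end{equation}
whose role is explained in Remark \ref{why}.

In the last section we draw some consequences. There is no algorithm that
decides whether the Rips complex of a finite set of rational points in
$\mathbb{R}^{3}$ is simply connected. Moreover, all of the complexes $K$ above
almost surely appear, up to homotopy, in the Rips complex of a Poisson process
in $\mathbb{R}^{3}$.

\section{Chains and Covers}

We recall the construction of \cite{BP}, Section 2, for the entourage $E$
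consisting of the close pairs of a metric space $X$. A finite sequence
$x_{0},...,x_{n}$ is an $E$\textit{-chain} if consecutive terms are close, and
an $E$\textit{-loop} if in addition $x_{0}=x_{n}$. An
$E$\textit{-homotopy} is a finite succession of moves, each inserting or
deleting one term, that preserve both the endpoints and the property of being
an $E$-chain. We say that $X$ is $E$\textit{-connected} if it is nonempty and
any two of its points are joined by an $E$-chain.

Given a basepoint $\ast$, the $E$-homotopy classes of $E$-chains issuing from
$\ast$ form a set $X_{E}$, which is mapped to $X$ by taking endpoints. The
classes of $E$-loops form the deck group $\delta_{E}(X)$, which acts on
$X_{E}$ by concatenation. This is exactly the edge-path group of $R(X)$ (cf.
\cite{BDLM}), and therefore
\begin{equation*}
\delta_{E}(X)=\pi_{1}(R(X),\ast)\text{.}
\end{equation*}

We will build covers by prescribing how their sheets are matched over close
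pairs.

\begin{definition}
Let $H$ be a group. A cocycle on $X$ with values in $H$ is a function
$c:E\rightarrow H$ such that
\begin{equation}
c(x,y)c(y,z)=c(x,z)  \label{cocycle}
\end{equation}
whenever $x,y,z$ are pairwise close.
\end{definition}

A cocycle satisfies $c(x,x)=1$ and $c(y,x)=c(x,y)^{-1}$. For a function with
these two properties it is enough to check (\ref{cocycle}) for one ordering of
each triple. The cover described by $c$ is $X\times H$, in which a step from
$x$ to $y$ lifts to a step from $(x,g)$ to $(y,gc(x,y))$.

\begin{lemma}
\label{holonomy}For any cocycle $c$, the product
$c(x_{0},x_{1})\cdots c(x_{n-1},x_{n})$ depends only on the $E$-homotopy class
of the $E$-chain $x_{0},...,x_{n}$. It defines a homomorphism
$\delta_{E}(X)\rightarrow H$, called the holonomy of $c$. If $X$ is
$E$-connected, then

\begin{enumerate}
\item there is a cocycle with values in $\delta_{E}(X)$ whose holonomy is the
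identity;

\item any cocycle with trivial holonomy has the form $c(x,y)=g(x)^{-1}g(y)$
for some function $g:X\rightarrow H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{cocycle}) the product is unchanged by a single move, and it is
multiplicative under concatenation. Suppose that $X$ is $E$-connected. Choose
a section of $X_{E}\rightarrow X$, that is, an $E$-chain $\alpha_{x}$ from
$\ast$ to each $x$, with $\alpha_{\ast}$ constant. For the first part let
$c(x,y)$ be the class of the loop that follows $\alpha_{x}$, steps to $y$, and
returns along $\alpha_{y}$. For the second let $g(x)$ be the product of $c$
along $\alpha_{x}$.
\end{proof}

\section{Spaces with Three Layers}

If $A\subset X$ and $\sigma$ is a clique, we write $A_{\sigma}$ for the set of
points of $A$ that are close to every point of $\sigma$. We abbreviate
$A_{\{m\}}$ to $A_{m}$. An \textit{apex} of a set is a point of that set which
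is close to all of its points. A set with an apex is $E$-connected, and its
Rips complex is a cone.

\begin{definition}
\label{layered}A partition $X=A\cup M\cup B$ of a finite metric space is
called layered if

\begin{enumerate}
\item each of $A$, $M$ and $B$ is $E$-connected;

\item no point of $A$ is close to a point of $B$;

\item for every clique $\sigma\subset M$, both $A_{\sigma}$ and $B_{\sigma}$
have an apex.
\end{enumerate}
\end{definition}

Given a layered partition, choose an apex $p(m)$ of $A_{m}$ for each $m\in M$.
Fix $m_{0}\in M$ as the basepoint of $M$, and let $p(m_{0})$ be the basepoint
of $A$ and of $X$. A \textit{trace} of an $E$-loop $m_{0},...,m_{n}=m_{0}$ in
$M$ is an $E$-loop in $A$ of the form
\begin{equation*}
p(m_{0}),a_{1},p(m_{1}),a_{2},...,a_{n},p(m_{n})\text{,}\qquad
a_{i}\in A_{\{m_{i-1},m_{i}\}}\text{.}
\end{equation*}

\begin{theorem}
\label{deck}Let $X=A\cup M\cup B$ be layered. Taking traces gives a
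well-defined homomorphism $\theta:\delta_{E}(M)\rightarrow\delta_{E}(A)$. If
$\delta_{E}(B)$ is trivial, then the inclusion of $A$ induces an isomorphism
\begin{equation*}
\delta_{E}(A)/N\rightarrow\delta_{E}(X)\text{,}
\end{equation*}
where $N$ is the normal closure of the image of $\theta$.
\end{theorem}

\begin{proof}
We first extend the cover $A_{E}$ over $M$. Let $c$ be the cocycle on $A$
given by Lemma \ref{holonomy} (1). For $a\in A_{m}$ put
\begin{equation*}
c(m,a):=c(p(m),a)\text{,}\qquad c(a,m):=c(a,p(m))\text{,}
\end{equation*}
and for close $m,m^{\prime}\in M$ put
\begin{equation}
c(m,m^{\prime}):=c(p(m),a)\,c(a,p(m^{\prime}))\text{,}\qquad
a\in A_{\{m,m^{\prime}\}}\text{.}  \label{extend}
\end{equation}
If $a,a^{\prime}\in A_{\{m,m^{\prime}\}}$ are close, then
$\{p(m),a,a^{\prime}\}$ and $\{a,a^{\prime},p(m^{\prime})\}$ are cliques, so
$a$ and $a^{\prime}$ give the same value in (\ref{extend}). Since
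$A_{\{m,m^{\prime}\}}$ is $E$-connected, the value does not depend on $a$.

We check (\ref{cocycle}) on the new triples. For $m,a,a^{\prime}$ it is the
identity for the clique $\{p(m),a,a^{\prime}\}$. For $m,a,m^{\prime}$ it is
(\ref{extend}). For $m,m^{\prime},m^{\prime\prime}$ it follows by using one
point $a\in A_{\{m,m^{\prime},m^{\prime\prime}\}}$ to compute all three
values. Thus $c$ is a cocycle on $A\cup M$. By (\ref{extend}), its holonomy
around an $E$-loop in $M$ is the class of any trace of that loop. This proves
the assertion about $\theta$.

Now compose $c$ with the projection onto $H:=\delta_{E}(A)/N$, keeping the
same name. The holonomy on $M$ becomes trivial, so there is a function
$g:M\rightarrow H$ with $c(m,m^{\prime})=g(m)^{-1}g(m^{\prime})$. For close
pairs involving $b,b^{\prime}\in B$ and $m\in M$, define
\begin{equation*}
c(b,b^{\prime}):=1\text{,}\qquad c(b,m):=g(m)\text{,}\qquad
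c(m,b):=g(m)^{-1}\text{.}
\end{equation*}
If $g$ is extended to $B$ by the value $1$, then $c(x,y)=g(x)^{-1}g(y)$
throughout $M\cup B$, so (\ref{cocycle}) holds there. Every clique lies in
$A\cup M$ or in $M\cup B$. Hence $c$ is a cocycle on all of $X$. Its holonomy
is a homomorphism $\delta_{E}(X)\rightarrow H$ whose composition with
$\delta_{E}(A)\rightarrow\delta_{E}(X)$ is the projection. In particular the
kernel of $\delta_{E}(A)\rightarrow\delta_{E}(X)$ is contained in $N$.

It remains to see that this last homomorphism is surjective and kills $N$. Any
$E$-chain in $A\cup M$ with endpoints in $A$ is $E$-homotopic to an $E$-chain
in $A$. Indeed, first insert a point of $A_{\{m,m^{\prime}\}}$ between any two
consecutive terms $m,m^{\prime}\in M$. Then change each resulting
$a,m,a^{\prime}$ to $a,p(m),m,a^{\prime}$ and finally to $a,p(m),a^{\prime}$.
The same argument applies with $B$ in place of $A$, and it shows that
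$\delta_{E}(M\cup B)$ is trivial.

In an $E$-loop at the basepoint of $X$, each maximal run of terms in $B$ is
preceded and followed by points of $M$. Since $M$ is $E$-connected and
$\delta_{E}(M\cup B)$ is trivial, this part of the loop is $E$-homotopic to an
$E$-chain in $M$. The loop may therefore be moved into $A\cup M$, and then
into $A$. This proves surjectivity. Finally, the moves just described carry
the loop $p(m_{0}),m_{0},...,m_{n},p(m_{0})$ to a trace of $m_{0},...,m_{n}$.
Every $E$-loop in $M$ is trivial in $M\cup B$, so every trace is trivial in
$X$.
\end{proof}

The next lemma is an instance of a standard way of decomposing Rips complexes
(cf. \cite{AAG}, \cite{CJST}).

\begin{lemma}
\label{attach}If $X=A\cup M\cup B$ is layered, then the inclusions
$R(A)\subset R(A\cup M)$ and $R(B)\subset R(M\cup B)$ are homotopy
equivalences.
\end{lemma}

\begin{proof}
We obtain $R(A\cup M)$ from $R(A)$ by adding the joins
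$\sigma\ast R(A_{\sigma})$, where $\sigma$ runs through the cliques of $M$ in
order of increasing size. Each join meets what has already been built in
$\partial\sigma\ast R(A_{\sigma})$, where $\partial\sigma$ is empty if
$\sigma$ is a vertex. Both complexes are cones, because $R(A_{\sigma})$ is a
cone. Hence the first deformation retracts to the second. The proof for $B$ is
the same.
\end{proof}

\section{Plates and Wires}

\begin{notation}
For the rest of the paper,
\begin{equation*}
h:=0.501\text{,}\qquad t:=0.365\text{,}\qquad u:=0.499\text{,}\qquad
s:=0.7\text{.}
\end{equation*}
The plates will be at heights $\pm h$, and $s$ will be the spacing of the
lattice. These numbers satisfy $2h>1$, $2u<1$, $2s^{2}<1<2s$, and
\begin{equation}
u^{2}+(h+t)^{2}=0.998957<1<1.030902=2u^{2}+4t^{2}\text{.}  \label{numbers}
\end{equation}
\end{notation}

\begin{example}
\label{six}Consider the six points
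\begin{equation*}
a=(0,0,h)\text{,}\quad b=(0,0,-h)\text{,}\quad q_{\pm}=(\pm u,0,-t)\text{,}
\quad r_{\pm}=(0,\pm u,t)\text{.}
\end{equation*}
The only pairs that are not close are $\{a,b\}$ and the four pairs consisting
of a $q$ and an $r$. The Rips complex is therefore the suspension of two
disjoint edges, and the deck group is $\mathbb{Z}$, generated by the loop
$a,q_{+},b,r_{+},a$. The shadow is the union of the convex quadrilaterals
$aq_{+}bq_{-}$ and $ar_{+}br_{-}$. Both contain the origin, so the shadow is
contractible.
\end{example}

\begin{remark}
\label{why}In the limiting case $h=u=\frac{1}{2}$, the two crossing edges stay
apart when $t>\frac{\sqrt{2}}{4}$, and each reaches the farther of $a$ and $b$
when $\frac{1}{2}+t\leq\frac{\sqrt{3}}{2}$. Inequality (\ref{room}) says that
these requirements are compatible.
\end{remark}

Let $K$ be a finite connected complex of dimension at most $2$. After
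collapsing a maximal tree we may assume that $K$ is the complex of a
presentation
\begin{equation*}
G=\langle x_{1},...,x_{n}\mid w_{1},...,w_{k}\rangle\text{,}
\end{equation*}
in which trivial and repeated relators are allowed.

Choose distinct points $o_{1},...,o_{n}$ in the plane, and identify the
fundamental group of their complement with the free group on the $x_{i}$, so
that $x_{i}$ goes once around $o_{i}$. Let $\Gamma$ be the graph consisting of
a segment, $k$ circles each joined to the segment by an arc, and $n$ further
arcs each attached to the segment at one end. All the attaching points are to
be distinct. Thus $\Gamma$ is connected, has degree at most $3$, and is
homotopy equivalent to a wedge of $k$ circles.

Take a piecewise linear map
$f:\Gamma\rightarrow\mathbb{R}^{2}\setminus\{o_{1},...,o_{n}\}$ with the
following properties.

\begin{enumerate}
\item The $j$-th circle represents the conjugacy class of $w_{j}$.

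\item The $i$-th of the further arcs goes around $o_{i}$ and crosses itself,
so that $f(\Gamma)$ contains a loop freely homotopic to $x_{i}$.

\item $f$ is injective apart from finitely many transverse double points in
the interiors of edges, which we call \textit{crossings}.
\end{enumerate}

The second property will be used only in the study of the shadow. The image
$f(\Gamma)$ is a plane graph of degree at most $4$. By a small isotopy, which
replaces its edges by staircases, we may assume that it is a subgraph of a
fine square grid. The isotopy preserves the cyclic order of the edges at each
vertex, so at a crossing one strand is horizontal and the other vertical. We
may also assume that each $o_{i}$ is the center of a square of the grid. After
a similarity, the vertex set of the grid is $10s\mathbb{Z}^{2}$. We call this
the \textit{coarse grid}.

Points of $\Lambda:=s\mathbb{Z}^{2}$ will be called \textit{lattice points},
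and the squares of side $s$ that they determine will be called \textit{cells}.
We write $[i,j]$ for the lattice point $(si,sj)$. Since $2s^{2}<1<2s$, a
nonempty set of lattice points is a clique if and only if it lies in one cell.

Let $D$ be a rectangle with vertices in the coarse grid that contains
$f(\Gamma)$ and the $o_{i}$ in its interior. The two plates are
\begin{equation*}
A:=\left((D\cap\Lambda)\setminus\{o_{1},...,o_{n}\}\right)\times\{h\}\text{,}
\qquad B:=(D\cap\Lambda)\times\{-h\}\text{.}
\end{equation*}

The middle layer $M$ consists of points of two kinds. The \textit{ordinary}
points are the points $(v,0)$, where $v$ is a lattice point of $f(\Gamma)$ at
distance greater than $s$ from every crossing. For each crossing $o$ there are
also four \textit{special} points, namely the translates by $(o,0)$ of the
points $q_{\pm},r_{\pm}$ of Example \ref{six}. We regard the $q_{\pm}$ as
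lying on the horizontal strand and the $r_{\pm}$ as lying on the vertical one.
For a crossing at the origin, the horizontal strand thus reads
\begin{equation*}
...,(-3s,0,0),\ (-2s,0,0),\ q_{-},\ q_{+},\ (2s,0,0),\ (3s,0,0),...
\end{equation*}
In this way $M$ is identified with the vertex set of a subdivision of
$\Gamma$. We put
\begin{equation*}
X:=A\cup M\cup B\text{.}
\end{equation*}

Let $P$ be obtained from $D$ by removing, for each $i$, the open square whose
vertices are the four lattice points at distance $s$ from $o_{i}$. Then $P$ is
homotopy equivalent to a wedge of $n$ circles, and $\pi_{1}(P)$ is free on the
$x_{i}$. Let $\pi:R(X)\rightarrow\mathbb{R}^{2}$ be $\rho$ followed by the
projection that forgets the height.

\begin{lemma}
\label{plates}The map $\pi$ restricts to homotopy equivalences
$R(A)\rightarrow P$ and $R(B)\rightarrow D$.
\end{lemma}

\begin{proof}
For each cell in $D$ take the simplex spanned by the points of $A$ that lie
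over it. These simplices cover $R(A)$. Their images cover $P$, and each image
is either the whole cell or half of it. Any collection of these simplices
intersects in the simplex spanned by their common vertices. The corresponding
images intersect in the convex hull of the projections of those vertices. So
the two intersections are either both empty or both contractible. The gluing
lemma for homotopy equivalences (\cite{H}, Section 4.G) gives the first
statement. The second is proved in the same way.
\end{proof}

\begin{lemma}
\label{wires}The complex $R(M)$ is the subdivided graph $\Gamma$ together with
one triangle for each right angle between two edges at a vertex of the
subdivision. In particular $R(M)$ collapses to $\Gamma$.
\end{lemma}

\begin{proof}
Two ordinary points are close precisely when their projections lie in one
cell. Since $f(\Gamma)$ lies in the coarse grid, this happens for distinct
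points only if they are consecutive on $\Gamma$, or are the two neighbors of
the vertex of a right angle.

For the special points it is enough, by symmetry, to consider $q_{+}$ at a
crossing at the origin. It is close to $q_{-}$ because $2u<1$. It is close to
$(2s,0,0)$ because $(2s-u)^{2}+t^{2}=0.945026$. By (\ref{numbers}) it is not
close to $r_{\pm}$. Every other point of $M$ differs from $q_{+}$ by at least
$1.4$ in some coordinate.

This gives the description of $R(M)$. The diagonal edge of each triangle
belongs to no other triangle, so the triangles can be collapsed.
\end{proof}

\begin{lemma}
\label{links}The partition $X=A\cup M\cup B$ is layered.
\end{lemma}

\begin{proof}
The three sets are $E$-connected by the two preceding lemmas, and the second
condition of Definition \ref{layered} holds because $2h>1$. For the third we
list the sets $A_{\sigma}$ and $B_{\sigma}$, identifying points of a plate
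with their projections. The points $o_{i}$ and the boundary of $D$ are at
distance at least $5s$ from $f(\Gamma)$, so they play no part.

We have $s^{2}+h^{2}=0.741001$ and $2s^{2}+h^{2}=1.231001$. Hence an ordinary
point is close, in either plate, exactly to its own projection and to the four
lattice points at distance $s$ from that projection. Up to symmetries of the
lattice, the cliques of ordinary points are as follows.
\begin{equation*}
\begin{array}{l|l|l}
\text{projection of }\sigma & A_{\sigma}\text{ and }B_{\sigma} & \text{apex}
\\ \hline
{}[0,0] & [0,0],\ [\pm1,0],\ [0,\pm1] & [0,0] \\
{}[0,0],\ [1,0] & [0,0],\ [1,0] & [0,0] \\
{}[1,0],\ [0,1] & [0,0],\ [1,1] & [0,0] \\
{}[0,0],\ [1,0],\ [0,1] & [0,0] & [0,0]
\end{array}
\end{equation*}

Now consider $q_{+}$ at a crossing at the origin. A lattice point of $A$ is
close to $q_{+}$ if and only if its squared distance from $(u,0)$ is at most
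$1-(h+t)^{2}=0.250044$. For $B$ the bound is $1-(h-t)^{2}=0.981504$. The
squared distances from $(u,0)$ are
\begin{equation*}
\begin{array}{c|c|c|c|c}
{}[1,0] & [0,0] & [1,\pm1] & [0,\pm1] & [2,0] \\ \hline
0.040401 & 0.249001 & 0.530401 & 0.739001 & 0.811801
\end{array}
\end{equation*}
and exceed $1.3$ for all other lattice points. With $m:=(2s,0,0)$ we obtain
the following table, in which the apex serves for both plates.
\begin{equation*}
\begin{array}{l|l|l|l}
\sigma & A_{\sigma} & B_{\sigma} & \text{apex} \\ \hline
q_{+} & [0,0],[1,0] & [0,0],[0,\pm1],[1,0],[1,\pm1],[2,0] & [1,0] \\
q_{+},m & [1,0] & [1,0],[2,0] & [1,0] \\
q_{+},q_{-} & [0,0] & [0,0],[0,\pm1] & [0,0]
\end{array}
\end{equation*}
By Lemma \ref{wires}, every clique containing a special point is carried to
one of these by a translation and the symmetries $(x,y,z)\mapsto(-x,y,z)$ and
$(x,y,z)\mapsto(y,x,-z)$, the second of which interchanges the plates.
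\end{proof}

\begin{proposition}
\label{group}$X$ is $E$-connected and $\delta_{E}(X)$ is isomorphic to $G$.
\end{proposition}

\begin{proof}
A layered space is $E$-connected. By Lemma \ref{plates}, $\delta_{E}(B)$ is
trivial and $\delta_{E}(A)$ is free on the $x_{i}$. By Lemma \ref{wires},
$\delta_{E}(M)=\pi_{1}(\Gamma)$.

Form traces using the apexes in the tables above. Along the horizontal strand
at a crossing the trace passes, apart from repetitions, through
\begin{equation*}
\lbrack-2,0],\ [-1,0],\ [0,0],\ [1,0],\ [2,0]\text{,}
\end{equation*}
and similarly along the vertical strand. Elsewhere it passes through the
projections of the ordinary points. So the trace of an edge loop in $\Gamma$
is the lattice path that follows its image under $f$. That is, $\theta$ is
$f_{\ast}:\pi_{1}(\Gamma)\rightarrow\pi_{1}(P)$. The normal closure of its
image is the normal closure of the $w_{j}$, and Theorem \ref{deck} applies.
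\end{proof}

Since the fundamental group of a finite complex is finitely presented, this
proves Corollary \ref{allgroups}.

\section{Homotopy Type and the Shadow}

We continue with the set $X$ constructed in the preceding section.

\begin{proposition}
\label{type}$R(X)$ is homotopy equivalent to $K$.
\end{proposition}

\begin{proof}
The complex $R(X)$ is the union of $R(A\cup M)$ and $R(M\cup B)$, which
intersect in $R(M)$. By Lemmas \ref{attach} and \ref{plates}, $R(M\cup B)$ is
contractible. Hence $R(X)$ is homotopy equivalent to the mapping cone of
$R(M)\subset R(A\cup M)$, and by Lemma \ref{wires} to the mapping cone of
$\Gamma\subset R(A\cup M)$.

A simplex having a vertex in $M$ is mapped by $\pi$ to within distance $1$ of
$f(\Gamma)$, hence into $P$. So $\pi$ maps $R(A\cup M)$ to $P$, and it is a
homotopy equivalence by Lemmas \ref{attach} and \ref{plates}. Its restriction
to $\Gamma$ is $f$, up to reparameterization of the edges. Therefore $R(X)$ is
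homotopy equivalent to the mapping cone of $f:\Gamma\rightarrow P$. Up to
homotopy, this is a wedge of $n$ circles with $2$-cells attached along
$w_{1},...,w_{k}$.
\end{proof}

\begin{proposition}
\label{shadow}The map $\rho:R(X)\rightarrow S(X)$ is trivial on fundamental
groups, and $S(X)$ is simply connected.
\end{proposition}

\begin{proof}
The shadow contains $P\times\{h\}$ and $D\times\{-h\}$. We claim that it also
contains $f(\Gamma)\times\lbrack-h,h]$. Two consecutive ordinary points,
together with their projections to either plate, form a clique whose hull is a
vertical rectangle. Next consider the horizontal strand at a crossing at the
origin, with $m=(2s,0,0)$. Over the segment from $[-2,0]$ to $[2,0]$, the
vertical region between this strand and either plate is the union of the
triangles
\begin{equation*}
\{q_{-},q_{+},[0,0]\},\ \{q_{+},[0,0],[1,0]\},\ \{q_{+},m,[1,0]\},\
\{m,[1,0],[2,0]\}
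\end{equation*}
and their mirror images, the lattice points being taken in that plate. These
are cliques by the tables in Lemma \ref{links}. The vertical strand is
symmetric, and the claim follows.

Consequently every loop in $f(\Gamma)\times\{h\}$ can be lowered within $S(X)$
to the rectangle $D\times\{-h\}$ and contracted there. By the second property
of $f$, each $x_{i}$ is freely homotopic in $P\times\{h\}$ to such a loop. The
$x_{i}$ generate $\pi_{1}(R(X))$, so $\rho_{\ast}$ is trivial. For subsets of
$\mathbb{R}^{3}$, $\rho_{\ast}$ is surjective (\cite{AFV}), which gives the
last assertion.
\end{proof}

\begin{proposition}
\label{stable}The coordinates of the points of $X$ are integer multiples of
$10^{-3}$, and no distance between points of $X$ lies in the interval
$[0.9996,1.0004]$.
\end{proposition}

\begin{proof}
The first statement is clear. Within a plate, and between ordinary points,
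squared distances are multiples of $0.49$. Between the two plates they are at
least $4h^{2}=1.004004$. The remaining distances were examined in Lemmas
\ref{wires} and \ref{links}. In every case the squared distance differs from
$1$ by more than $10^{-3}$, the nearest value being the left side of
(\ref{numbers}).
\end{proof}

Moving each point by at most $10^{-4}$ changes each distance by at most
$2\cdot10^{-4}$, so the proof of Theorem \ref{main} is complete. Proposition
\ref{stable} also shows that, for $X$, it makes no difference whether the Rips
complex is defined by a strict or a weak inequality.

\section{Consequences and Problems}

In the plane, the shadow provides efficient algorithms for deciding whether a
loop in a Rips complex is contractible (\cite{CEW}). In space there is no
algorithm at all.

\begin{corollary}
There is no algorithm that decides, given a finite set
$X\subset\mathbb{Q}^{3}$, whether $R(X)$ is simply connected. There is a fixed
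finite set $X\subset\mathbb{Q}^{3}$ for which no algorithm decides whether a
given edge loop in $R(X)$ is contractible.
\end{corollary}

\begin{proof}
The passage from a presentation to $X$ is effective. For instance, one may
enumerate drawings in the coarse grid until one with the three required
properties is found. The first statement therefore follows from the
undecidability of the triviality problem for finite presentations (Adian and
Rabin). The second follows from the existence of a finitely presented group
with unsolvable word problem (Novikov and Boone). For both theorems see
\cite{LS}, Chapter IV.
\end{proof}

Our sets are carefully arranged, but because they are stable they cannot be
excluded by an assumption of general position or of randomness.

\begin{corollary}
Let $Y$ be a homogeneous Poisson process of any positive intensity in
$\mathbb{R}^{3}$. Almost surely, every finite connected complex of dimension
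at most $2$ is homotopy equivalent to infinitely many components of $R(Y)$.
\end{corollary}

\begin{proof}
There are only countably many homotopy types to consider, so fix $K$ and take
$X$ as in Theorem \ref{main}. Choose a cube containing the $2$-neighborhood of
$X$. With positive probability, $Y$ has exactly one point within $10^{-4}$ of
each point of $X$ and no other point in the cube. These points then span a
component of $R(Y)$ isomorphic to $R(X)$. The corresponding events for
disjoint translates of the cube are independent and equally likely, so almost
surely infinitely many of them occur.
\end{proof}

\begin{remark}
Some restriction on $K$ is needed in Theorem \ref{main}, as the usual
cup-length argument shows. Divide $\mathbb{R}^{3}$ into half-open cubes of
side $\frac{1}{2}$, and color them with $64$ colors according to their integer
positions modulo $4$. For any finite $X$, the points of one color span a
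disjoint union of simplices in $R(X)$. The union of the open stars of these
points deformation retracts to that subcomplex. Thus $R(X)$ is covered by $64$
open sets with contractible components, and any product of $64$ cohomology
classes of positive degree vanishes. In particular $R(X)$ is never homotopy
equivalent to a torus of dimension $64$.
\end{remark}

The sets that we have constructed lie in a slab of thickness $1.002$, but
their diameters grow with the presentation. We do not know the answers to the
following questions.

\begin{problem}
Is there a constant $C$ such that every finitely presented group is
$\delta_{E}(X)$ for some finite $X\subset\mathbb{R}^{3}$ of diameter at most
$C$?
\end{problem}

\begin{problem}
Is every finite connected $3$-dimensional complex homotopy equivalent to the
Rips complex of a finite subset of $\mathbb{R}^{3}$?
\end{problem}

\begin{thebibliography}{99}
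\bibitem{AAG} M. Adamaszek, H. Adams, E. Gasparovic, M. Gommel, E. Purvine, R.
Sazdanovic, B. Wang, Y. Wang and L. Ziegelmeier, On homotopy types of
Vietoris--Rips complexes of metric gluings, J. Appl. Comput. Topol. 4 (2020),
425--454.

\bibitem{AFV} M. Adamaszek, F. Frick and A. Vakili, On homotopy types of
Euclidean Rips complexes, Discrete Comput. Geom. 58 (2017), 526--542.

\bibitem{BP} V. Berestovskii and C. Plaut, Generalized universal covers of
uniform spaces, arXiv:math/0607353.

\bibitem{BDLM} N. Brodskiy, J. Dydak, B. LaBuz and A. Mitra, Rips complexes
and covers in the uniform category, Houston J. Math. 39 (2013), 667--699.

\bibitem{CJST} W. Chach\'{o}lski, A. Jin, M. Scolamiero and F. Tombari,
Homotopical decompositions of simplicial and Vietoris Rips complexes, J. Appl.
Comput. Topol. 5 (2021), 215--248.

\bibitem{CSEG} E. W. Chambers, V. de Silva, J. Erickson and R. Ghrist,
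Vietoris--Rips complexes of planar point sets, Discrete Comput. Geom. 44
(2010), 75--90.

\bibitem{CEW} E. W. Chambers, J. Erickson and P. Worah, Testing
contractibility in planar Rips complexes, Proc. 24th Annual Symposium on
Computational Geometry (2008), 251--259.

\bibitem{H} A. Hatcher, \textit{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial Group
Theory}, Springer, 1977.

\bibitem{Pa} C. D. Papakyriakopoulos, On Dehn's lemma and the asphericity of
knots, Ann. of Math. 66 (1957), 1--26.
\end{thebibliography}

\end{document}
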